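\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\f}{\mathfrak}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\setlist[enumerate]{label=(\arabic*),nosep}

\title{Tameness criteria for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conversano, Onshuus, Post and Starchenko determined which Lie groups have a definable copy in an $o$-minimal expansion of the real field. At the other extreme, Conversano and Mamino found a connected Lie group that interprets second order arithmetic. This leaves the question of which connected Lie groups are tame in the sense of model theory.

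We first treat a connected Lie group $G$ as a pure group. We prove that $G$ has finite dp-rank if and only if it is abstractly isomorphic to a cover of a group definable in $\R_{\exp}$, and we give a Lie-theoretic criterion for this. We determine when $G$ is elementarily equivalent to an $o$-minimal group, and we show that $G$ has finite Morley rank only if it is abstractly a complex algebraic group.

We then add to $G$ its local analytic structure and prove a dichotomy: the result either has NIP or interprets $(\R,+,\cdot,\Z)$. We list the groups on the tame side. They are exactly those with a definable copy in some expansion of the real field that does not define $\Z$.
\end{abstract}

\section{Introduction}

We first fix some terminology. The structures $\R_{\exp}$, $\R_{an}$ and $\R_{an,\exp}$ are the usual ones. Definitions and interpretations may use parameters, and $o$-minimal structures are densely ordered. By the \emph{pure group} $G$ we mean $(G,\cdot)$. An \emph{abstract} isomorphism need not be continuous.

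Burden is bounded by dp-rank, which is finite for $o$-minimal structures, for $(\Z,+)$ and for groups of finite Morley rank. Finiteness of dp-rank passes to interpretable structures \cite{KOU}, and so does finiteness of burden \cite{Ch}. If $Y$ is an infinite definable set, then $Y^n$ has burden at least $n$.

\medskip

Pillay \cite{Pi} showed that groups definable in $o$-minimal expansions of the reals are Lie groups. For solvable groups the converse was settled by Conversano, Onshuus and Starchenko. Here \emph{supersolvable} means that the adjoint representation has real eigenvalues.

\begin{fact}[\cite{COS}, Theorem 5.4]\label{cos}
A connected solvable Lie group is Lie isomorphic to a group definable in an $o$-minimal expansion of the reals if and only if it is \emph{triangular by compact}, that is, an extension of a compact group by a connected torsion-free supersolvable group.
\end{fact}

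Onshuus and Post \cite{OP} extended this to linear groups and to groups whose Levi subgroups have finite center. With Conversano they then completed the characterization \cite{COP}.

These results say nothing about the groups that fail the criterion, and such groups behave in very different ways. The universal cover of $SL_2(\R)$ is interpretable in the disjoint union of the real field and $(\Z,+)$ \cite{HPP}, while another connected Lie group interprets $(\R,+,\cdot,\Z)$ \cite{CM}. Nor do they say whether the group law alone detects $o$-minimality. The pure group structure was analyzed for compact groups in \cite{NP} and for simple groups in \cite{PPS}. Here we deal with arbitrary connected Lie groups.

\medskip

In Sections \ref{s2}--\ref{s4} we find the obstructions to tameness that can be built from the group law. In Section \ref{s5} we show that at finite rank there are no others.

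\begin{restatable}{theorem}{thmrank}\label{rank}
Let $G$ be a connected Lie group with solvable radical $R$. The following are equivalent:
\begin{enumerate}
\item The pure group $G$ has finite burden.
\item The pure group $G$ has finite dp-rank.
\item $G$ is interpretable in the disjoint union of $\R_{\exp}$ and $(\Z,+)$.
\item $G$ is abstractly isomorphic to a connected covering group of a Lie group definable in $\R_{\exp}$.
\item $[G,R]$ is torsion-free and the solvable radical of $G/Z(G)$ is triangular by compact.
\end{enumerate}
Moreover, if $[G,R]$ has torsion then the pure group $G$ interprets $(\Z,+,\cdot)$.
\end{restatable}

By Fact \ref{cos}, the second half of (5) holds whenever $G$ is locally isomorphic to an $o$-minimal group. So a nilpotent, supersolvable or perfect connected Lie group either has finite dp-rank or interprets arithmetic. We also get a definability criterion that assumes no topology and no ambient field.

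\begin{restatable}{theorem}{thmomin}\label{omin}
Let $G$ be a connected Lie group. The following are equivalent:
\begin{enumerate}
\item $G$ is elementarily equivalent to a group definable in some $o$-minimal structure.
\item $G$ is abstractly isomorphic to a group definable in $\R_{\exp}$.
\item $G$ satisfies the conditions of Theorem \ref{rank} and $Z(G)$ has finitely many connected components.
\end{enumerate}
\end{restatable}

In Section \ref{s6} we use this to prove an algebraicity theorem. For simple groups it follows from \cite{PPS}.

\begin{restatable}{theorem}{thmmorley}\label{morley}
A connected Lie group has finite Morley rank as a pure group if and only if it is abstractly isomorphic to a complex linear algebraic group.
\end{restatable}

In Section \ref{s7} we bring back the topology. Let $G_{an}$ be the expansion of $(G,\cdot)$ by all relatively compact subanalytic subsets of all $G^n$. A \emph{definable copy} of $G$ in an arbitrary expansion of the real field is a definable group with a Lie structure isomorphic to that of $G$, covered by finitely many definable open sets, each definably $C^1$-diffeomorphic to a $C^1$ submanifold of some $\R^n$. For $o$-minimal expansions this is the usual notion.

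We call $G$ \emph{spiral} if the radical of its Lie algebra $\f g$ is the direct sum of the nilradical and an abelian subalgebra with a basis $X_1,\dots,X_k$ such that, for a single $\omega>0$, each $\ad X_j$ is semisimple on $\f g$ with eigenvalues in $\Q+i\omega\Q$.

\begin{restatable}{theorem}{thmdich}\label{dich}
Let $G$ be a connected Lie group with solvable radical $R$. The following are equivalent:
\begin{enumerate}
\item $G$ has a definable copy in an expansion of the real field that does not define $\Z$.
\item $G$ has a definable copy in a d-minimal expansion of the real field.
\item $G_{an}$ has NIP.
\item $G_{an}$ does not interpret $(\R,+,\cdot,\Z)$.
\item $[G,R]$ is closed and torsion-free, and either the solvable radical of $G/Z(G)$ is triangular by compact or $G$ is spiral.
\end{enumerate}
\end{restatable}

The closest earlier results classify the expansions of the real field by locally closed trajectories of linear vector fields \cite{Mi2} and by discrete linear groups \cite{HWX}. Like them, Theorem \ref{dich} relies on the ideas of Hieronymi \cite{Hi}.

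Two examples separate these statements. The group $\C\rtimes\R$, with $t$ acting by $e^{(1+i)t}$, has NIP but infinite dp-rank. Next, let $H$ be the Heisenberg group, identify its center with $\R$, and divide $H\times\R$ by the central subgroup generated by $(0,1)$ and $(1,\sqrt2)$. The derived subgroup of the quotient is a dense line in a torus. So the quotient is abstractly isomorphic to an $o$-minimal group, although every definable copy of it defines $\Z$.

\section{Subgroups definable from the group law}\label{s2}

Throughout, $G$ is a connected Lie group with solvable radical $R$, center $Z$ and Levi subgroup $S$. Their Lie algebras are $\f g,\f r,\f z,\f s$, and $\f u$ is the nilradical of $\f g$. Analytic subgroups carry their own Lie topology, and we identify $\Ad(G)$ with $G/Z$. We write $p:\wt G\to G$ for the universal cover, and put a tilde on the corresponding analytic subgroups of $\wt G$. In Sections \ref{s2}--\ref{s4} and \ref{s6}, definability refers to the pure group unless another structure is named.

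We use some standard facts (see \cite{Ho}). Normal analytic subgroups of $\wt G$ are closed and simply connected. Discrete central subgroups of connected Lie groups are finitely generated, so every closed normal subgroup of $G$ has a finitely generated abelian group of components. The ideal $\f n=[\f g,\f r]$ acts trivially on every irreducible finite-dimensional module. We also need the following, which is obtained by taking the invariants of the semisimple factor and then their Fitting null component.

\begin{fact}\label{fitting}
Let $\f h$ be the product of a semisimple and a nilpotent Lie algebra. Every finite-dimensional $\f h$-module is a direct sum $M_0\oplus M_1$, where all composition factors of $M_0$ are trivial and none of $M_1$ is. Consequently every $1$-cocycle with values in $M_1$ is a coboundary.
\end{fact}

Let $N=[G,R]$, a nilpotent analytic subgroup with Lie algebra $\f n$. It is torsion-free exactly when $p$ is injective on $\wt N$. Let $N_\infty$ be the last term of the series $R,[G,R],[G,[G,R]],\dots$. Then $\f g/\f n_\infty$ is the product of $\f s$ and the nilpotent algebra $\f r/\f n_\infty$. Let $F\supseteq N$ be the group of elements acting trivially on all composition factors of $\f g$, and put $R^+=\{x:[x,G]\subseteq F\}$. Both $F$ and $R^+$ are closed.

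\begin{lemma}\label{defsub}\leavevmode
\begin{enumerate}
\item $F$ is the largest nilpotent normal subgroup of $G$. The groups $F$ and $R^+$ are definable, and $R\subseteq R^+\subseteq R\cdot Z(S)$.
\item If $A\subseteq N$ is a definable normal analytic subgroup of $G$ and $H\supseteq A$ is normal in $G$, then $[H,A]$ is definable and analytic.
\item For some $k$, $N$ is the set of products of $k$ commutators $[g,x]$ with $g\in G$ and $x\in R^+$. Hence $N$ and $N_\infty$ are definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Ad(F)$ is unipotent, so $F$ is nilpotent, say of class $c$. If $h$ lies in a nilpotent normal subgroup $H$, an iterate of $g\mapsto[h,g]$ is constant, so $\Ad h$ is unipotent. By Kolchin's theorem and normality, $H\subseteq F$. Thus $x\in F$ if and only if all $(c+1)$-fold commutators of conjugates of $x$ are trivial. Finally, $R^+$ is solvable and normal, so its image in $G/R$ is central.

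(2) Let $Q$ be a connected nilpotent Lie group, with lower central series $\gamma_j$, and let $x_1,\dots,x_d$ be the exponentials of a basis. The map $(y_i)\mapsto\prod[x_i,y_i]$ from $\gamma_{j-1}^d$ to $\gamma_j/\gamma_{j+1}$ is onto. So for $j\geq2$, each element of $\gamma_j$ is a product of boundedly many commutators of elements of $Q$ with elements of $\gamma_{j-1}$. In particular this applies to $[A,A]$. Linear algebra in $\wt A/[\wt A,\wt A]$ gives $h_1,\dots,h_l\in H$ such that
\[ [H,A]=\{[h_1,a_1]\cdots[h_l,a_l]:a_i\in A\}\cdot[A,A],\]
and shows that this group is analytic.

(3) The displayed formula does not need $A$ to be definable. It bounds the number of commutators needed in $N_\infty=[G,N_\infty]$. The group $\wt N/\wt N_\infty$ is the derived subgroup of the nilpotent group $\wt R/\wt N_\infty$, so we get a bound for $N$. Conversely $R\cdot Z(S)$ is central modulo $N$, so $[G,R^+]\subseteq N$.
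\end{proof}

\section{From commutators to arithmetic}\label{s3}

We recover rings from commutator maps by the method of Malcev and Myasnikov \cite{My}.

\begin{lemma}\label{adjoint}
Let $\beta:X\times B\to C$ be a biadditive map of abelian groups, interpretable in some structure. Suppose there are finite sets $X_0\subseteq X$ and $B_0\subseteq B$ whose annihilators are zero. Then the ring $E(\beta)$ of pairs $(\varphi,\psi)$ of additive endomorphisms of $X$ and $B$ with $\beta(\varphi x,b)=\beta(x,\psi b)$ is interpretable, together with its two actions.
\end{lemma}

\begin{proof}
The element $\varphi x$ is determined by the equations with $b\in B_0$, and $\psi b$ by those with $x\in X_0$. So $(\varphi,\psi)$ is uniformly definable from $\varphi|_{X_0}$ and $\psi|_{B_0}$. That given values come from such a pair is a first order condition.
\end{proof}

Call a subgroup of a real vector space \emph{mixed} if it is the sum of a subspace and a finitely generated group, but is not a subspace.

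\begin{lemma}\label{mixed}
Let $B,C$ be finite-dimensional real vector spaces and let $X\subseteq\Hom_\R(B,C)$ be mixed. A structure that interprets the groups $X,B,C$ and the evaluation map interprets $(\Z,+,\cdot)$.
\end{lemma}

\begin{proof}
Divide $B$ by the common kernel of the elements of $X$. Then Lemma \ref{adjoint} applies. If $(\varphi x)(b)=x(\psi b)$ for all $x,b$, then $\psi$ is $\R$-linear, because each $x\psi$ is. So we interpret the ring
\[E=\{\psi\in\End_\R(B):X\psi\subseteq X\}\]
and its center $O$. Let $X^0$ be the largest subspace of $X$, and let $O^0=\{\psi\in O:X\psi\subseteq X^0\}$. The group $O/O^0$ embeds in $\End(X/X^0)$, so it is finitely generated. Also $O^0$ is a real subspace and $1\notin O^0$. Hence $O^0$ is a proper ideal of the finite-dimensional commutative algebra $\R O$.

Take a maximal ideal $\f p\supseteq O^0$ of $\R O$. Some power of $O^0$ equals $\varepsilon\R O=\varepsilon O$ for an idempotent $\varepsilon\in O^0$. The radical of $\varepsilon O$ in $O$ is definable, since exponents are bounded by $\dim\R O$, and it lies between $O^0$ and $\f p\cap O$. So $\f p\cap O$ is generated by this radical and finitely many elements, and is definable. Now $O/(\f p\cap O)$ is a subring of $\C$ with finitely generated additive group. Its fraction field is a number field, in which $\Z$ is definable by J.~Robinson's theorem \cite{Ro}.
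\end{proof}

\begin{proposition}\label{torsion}
If $N$ has torsion, then $G$ interprets $(\Z,+,\cdot)$.
\end{proposition}

\begin{proof}
Take $z\neq1$ in $\wt N\cap\ker p$. If $z\notin\wt N_\infty$, put $Q=\wt R/\wt N_\infty$ and $Q'=R^+/N_\infty$. Otherwise put $Q=\wt N_\infty$ and $Q'=N_\infty$. In both cases $z$ gives a nontrivial element of $[Q,Q]$. This is clear in the first case. In the second, the $\f g/\f n_\infty$-module $\f n_\infty/[\f n_\infty,\f n_\infty]$ has no trivial quotient, so by Fact \ref{fitting} it has no nonzero fixed vector, while $z$ is central.

The group $Q'$ is interpretable. The map $Q\to Q'$ has finitely generated kernel, and $Q'$ is the product of its image and a central subgroup. So the lower central series of $Q'$ is definable, by the proof of Lemma \ref{defsub}.

Let $\gamma_i=\gamma_i(Q)$, take the largest $j\geq2$ with $z\in\gamma_j$, and put $C=\gamma_j/\gamma_{j+1}$. The corresponding factor of $Q'$ is $C/\Delta$, with $\Delta\neq0$ finitely generated. The commutator induces an $\R$-bilinear map $Q/\gamma_2\times\gamma_{j-1}/\gamma_j\to C$ whose values span $C$. Add finitely many copies of it, in separate variables, to make it onto. Then divide by the left and right kernels. We get a nondegenerate surjective bilinear map $\beta:A\times B\to C$. Since $\Delta$ contains no line, the kernels do not change when we reduce modulo $\Delta$. Hence $A$, $B$ and $\bar\beta:A\times B\to C/\Delta$ are interpretable.

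Choose $t\in\R$ such that $t\delta\notin\Delta$ for all nonzero $\delta\in\Delta$. Bases of $A$ and $B$, together with their multiples by $t$, satisfy the hypothesis of Lemma \ref{adjoint} for $\bar\beta$. Let $(\varphi,\psi)\in E=E(\bar\beta)$. The map $a\mapsto\beta(\varphi a,b)-\beta(a,\psi b)$ is a homomorphism from a divisible group to $\Delta$, so it is zero. Therefore $\varphi$ and $\psi$ are $\R$-linear, and $E$ is a finite-dimensional real algebra.

Choose $a_0,b_0$ with $0\neq\beta(a_0,b_0)\in\Delta$. The definable group $X=\{a\in A:\beta(a,b_0)\in\Delta\}$ is mixed. The action of $E$ embeds $A$ linearly in $\Hom_\R(E,A)$, so Lemma \ref{mixed} applies.
\end{proof}

\begin{proposition}\label{connected}
If $G$ does not interpret $(\Z,+,\cdot)$, then $F/Z$ is connected.
\end{proposition}

\begin{proof}
By Proposition \ref{torsion}, $N$ is simply connected. We use Lemma \ref{mixed} in the following form. Suppose a quotient of two closed normal subgroups of $G$ embeds continuously in $\Hom_\R(B,C)$, with interpretable evaluation map. Its image is not mixed, so it is a subspace, and the quotient is a vector group.

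Put $N_1=N$, $N_{j+1}=[F,N_j]$ and $W=\bigoplus N_j/N_{j+1}$. For $i\geq1$ let
\[F_i=\{x\in F:[x,N_j]\subseteq N_{i+j}\text{ for all }j\}.\]
These groups are closed, normal and definable, and commutators embed $F_i/F_{i+1}$ in $\End_\R(W)$. So these quotients are connected, and $F=F^0\cdot C_F(N)$.

Let $Z=\zeta_1\subseteq\zeta_2\subseteq\cdots$ be the upper central series of $G$, which lies in $F$. Commutators embed $\zeta_2/\zeta_1$ in the group of continuous homomorphisms from $G$ to the vector group $N\cap Z$. The quotient of $G$ by the common kernel of these commutator maps is an interpretable vector group. So $\zeta_2/\zeta_1$ is a vector group. The same argument with target $\zeta_i/\zeta_{i-1}$ shows inductively that $\zeta_{i+1}/\zeta_i$ is a vector group. Thus each $\zeta_i/Z$ is connected.

It remains to show that each $x\in C_F(N)$ lies in some $N\zeta_i$. The map $\nu=\Ad x-1$ sends $\f g$ to $\f n$ and kills $\f n$. So $\nu=\log\Ad x$ is a derivation, and it is a cocycle of $\f g/\f n$ with values in the center of $\f n$. Write this center as $M_0\oplus M_1$ by Fact \ref{fitting}. The $M_1$-component of $\nu$ is $\ad m$ for some $m\in M_1$. Then $x\exp(-m)$ is central modulo $\exp M_0$. Since $G$ acts unipotently on $M_0$, this element lies in some $\zeta_i$.
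\end{proof}

\section{Fields and characters}\label{s4}

The next lemma is a variant of Zilber's field theorem; compare \cite{NP}.

\begin{lemma}\label{algebra}
Let $H\leq G$ be definable and analytic. Let $M$ be a continuous finite-dimensional real $H$-module whose addition and $H$-action are interpretable. Let $I\subseteq\End_\R(M)$ be the real span of the $h-1$. Then each element of $I$ is a finite sum of differences of elements of $H$, so it acts definably. If $1\in I$, the ring $I$ and its action are interpretable.
\end{lemma}

\begin{proof}
As $H$ is connected, the images of the differentials of $h\mapsto h-1$ span $I$. So for suitable $g_1,\dots,g_k\in H$, the map $(h_i)\mapsto\sum(h_i-g_i)$ is a submersion at $(g_i)$. Its image $U$ is a neighborhood of $0$ in $I$, and hence generates $I$. If $1\in I$, the elements of $I$ are exactly the $b^{-1}c$ with $b,c\in U$ and $b$ invertible, as one sees by taking for $b$ a small scalar.
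\end{proof}

Let $V$ be a nontrivial composition factor of the $G$-module $\f n$. The center $K_V$ of the simple algebra spanned by $G$ in $\End_\R(V)$ is $\R$ or $\C$, and $R$ acts on $V$ by scalars from $K_V$. Let $\chi_V:G\to K_V^\times$ be the determinant over $K_V$, and let $\chi=(\chi_V)_V$. Note that $\chi$ is trivial on $F$ and on $S$.

\begin{lemma}\label{fields}
If $N$ is torsion-free, then $K_V$, the $K_V$-linear representation $V$, and $\chi_V$ are interpretable.
\end{lemma}

\beg{proof}
The module $V$ occurs in a lower central factor $M$ of $N$, and $M$ is interpretable. Let $I$ be as in Lemma \ref{algebra}, with $H=G$, and let $I_0$ be its radical. The subspaces $I_0^kM$ are definable, and $V$ occurs in one of the semisimple modules $I_0^kM/I_0^{k+1}M$. Some element of $I$ projects this module onto its $V$-isotypic part $W$. Applying Lemma \ref{algebra} to $W$, we interpret the simple algebra and its center $K_V$. A copy of $V$ in $W$ is a $K_V$-subspace, so it is definable.
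\end{proof}

We say that $\chi$ is \emph{split} if $\chi(G)=A\times T$, where $A$ is a connected group of tuples of positive reals and $T$ is a compact torus.

\begin{lemma}\label{split}
If $F/Z$ is connected and $\chi$ is split, then the solvable radical $\Ad(R)$ of $G/Z$ is triangular by compact.
\end{lemma}

\begin{proof}
The group $\Ad(F)$ is connected and unipotent, and lies in $\Ad(R)$. It has finite index in the kernel of $\chi:\Ad(R)\to A\times T$, because on $R$ each $\chi_V$ is a power of the scalar by which $R$ acts. Let $P$ be the identity component of the preimage of $A$. Then $P/\Ad(F)$ is a finite cover of $A$, so $P$ is torsion-free. Its eigenvalues are real, and $\Ad(R)/P$ is a finite cover of $T$.
\end{proof}

\begin{proposition}\label{weights}
Suppose $N$ is torsion-free and no $K_V$ has a countably infinite definable subset. Then $\chi$ is split.
\end{proposition}

\begin{proof}
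We break the target of $\chi$ into \emph{blocks}. A real $K_V$ gives one block $\R_{>0}$. A complex $K_V$ in which $\R$ is definable gives two blocks, $\R_{>0}$ and $S^1$. Any other $K_V$ gives one block $\C^\times$. Call the blocks $H_j$, and let $\psi_j:G\to H_j$ be the components of $\chi$. They are definable.

A definable subgroup of a block that is a countable union of cosets of an analytic subgroup is finite or the whole block. This is immediate except for one-dimensional subgroups of a block $\C^\times$, and these are excluded by Lemma \ref{curve} in the appendix.

Let $\Sigma$ be a maximal set of indices such that $\psi_\Sigma=(\psi_l)_{l\in\Sigma}$ is onto. For $j\notin\Sigma$, the group $\psi_j(\ker\psi_\Sigma)$ is proper by maximality, so it is finite. Hence for some $e\geq1$,
\begin{equation}\label{rel}
\psi_j^{\,e}=\prod_{l\in\Sigma}\theta_{jl}\circ\psi_l\qquad(j\notin\Sigma),
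\end{equation}
where the $\theta_{jl}:H_l\to H_j$ are definable continuous homomorphisms.

By the remark on subgroups, a nontrivial $\theta_{jl}$ is onto with finite kernel. So it joins two blocks of the same kind. If both are $\C^\times$, it preserves $S^1$ by compactness and $\R_{>0}$ by Lemma \ref{twist}. Since $\chi(G)$ is divisible, it is the image of $\prod_{l\in\Sigma}H_l$ under $x\mapsto(x^e,\theta(x))$. This map respects polar decompositions, so $\chi$ is split.
\end{proof}

\section{From the Lie structure to definability}\label{s5}

We now build interpretations, following the methods of \cite{OP,COP}. The next fact is the usual description of $o$-minimal covers (see \cite{HPP}).

\begin{fact}\label{cover}
Let $L$ be a connected Lie group definable in an $o$-minimal expansion of the reals, and let $\wt L$ be a connected cover with kernel $\pi$. There are finitely many definable open sets $W_j$ covering $L$, with continuous sections $s_j:W_j\to\wt L$. Let $s(l)=s_j(l)$ for the least $j$ with $l\in W_j$. Then the $\pi$-valued functions $s_j(l)s(l)^{-1}$ and $c(l,l')=s(l)s(l')s(ll')^{-1}$ have finite image and definable fibers.
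\end{fact}

Indeed, one takes for the $W_j$ the open stars of a triangulation. The two functions are then continuous on the pieces of a finite definable partition.

We treat two cases together. In the \emph{triangular case}, $\Ad(R)$ is triangular by compact and $\mathcal R=\R_{\exp}$. In the \emph{spiral case}, $G$ is spiral and $\mathcal R=(\R_{an},\lambda^\Z)$ with $\lambda=e^{2\pi/\omega}$. The latter structure defines $x\mapsto x^{i\omega}$ on $\R_{>0}$.

\begin{lemma}\label{decomp}
In both cases $\wt G=M\rtimes\wt L$, where:
\begin{enumerate}
\item $M=\exp\f m$ for an ideal $\f m\supseteq\f u$, and in exponential coordinates its group law is $\mathcal R$-definable.
\item $\wt L$ is the universal cover of a semialgebraic matrix group $L$, with kernel $\pi$, and $\Ad$ induces a faithful $\mathcal R$-definable representation of $L$.
\item $Z(\wt G)=\exp\f z\times\pi$.
\end{enumerate}
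\end{lemma}

\begin{proof}
In the triangular case, $\Ad(R)$ is the semidirect product of its supersolvable part and a compact torus $T$. Let $\f m$ be the ideal of those $x\in\f r$ for which $\ad x$ has real eigenvalues. Lift $\operatorname{Lie}(T)$ to a subspace $\f a$ of $\f r$. It is abelian, since it acts semisimply and $[\f a,\f a]\subseteq\f z$, and we have $\f r=\f m\oplus\f a$. In the spiral case let $\f m=\f u$, and let $\f a$ be the span of the $X_j$.

Since $\f a$ acts semisimply, its centralizer maps onto $\f g/\f r$. So we may choose $\f s$ commuting with $\f a$, as in \cite{OP}. Thus $\f g=\f m\rtimes(\f a\times\f s)$.

In the spiral case the law of $M$ is polynomial. In the triangular case $\f m$ has a faithful real triangular representation \cite[Lemma 3.1]{COS}. The matrix exponential on it is $\R_{\exp}$-definable and is a diffeomorphism onto a copy of $M$. This gives (1).

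Connected compact and connected semisimple matrix groups are semialgebraic. In the triangular case we can therefore take $L=T\cdot\Ad(S)$.

In the spiral case choose a basis $Y_1,\dots,Y_b,Y'_1,\dots,Y'_d$ of $\f a$ with eigenvalues in $\Z+i\omega\Z$, such that the $Y'_k$ span the elements with purely imaginary eigenvalues. The formula
\[\bigl((x_j),(e^{i\omega t_k})\bigr)\longmapsto\exp\ad\Bigl(\sum(\log x_j)Y_j+\sum t_kY'_k\Bigr)\]
gives an $\mathcal R$-definable representation of $\R_{>0}^b\times(S^1)^d$. Together with $\Ad(S)$ it gives a representation of $\R_{>0}^b\times(S^1)^d\times\Ad(S)$ with finite kernel. Let $L$ be the quotient by this kernel.

For (3) it suffices to show $\Ad(M)\cap\Ad(\wt L)=1$. This intersection is solvable and normal in $L$, hence central. So its elements are semisimple, and in the triangular case their eigenvalues have modulus one. But elements of $\Ad(M)$ have positive eigenvalues, and in the spiral case they are unipotent.
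\end{proof}

Assume now that $N$ is torsion-free. Write $\f z=(\f z\cap\f n)\oplus\f c$, and choose a complement $\f m_1\supseteq\f n$ of $\f c$ in $\f m$. It is an ideal, and we put $M_1=\exp\f m_1$. The map $p$ identifies $\exp(\f z\cap\f n)$ with the divisible group $Z_N=Z\cap N$. So $Z=Z_N\times Z'$ for some subgroup $Z'$, not necessarily closed.

\begin{proposition}\label{coordinates}
The homomorphism
\[q:Z'\times(M_1\rtimes\wt L)\to G,\qquad q(z,y)=z\,p(y),\]
is onto, and its kernel projects bijectively onto $\pi\subseteq\wt L$. Hence $(z,m,l)\mapsto q(z,m\,s(l))$ is a bijection from $Z'\times\f m_1\times L$ to $G$. In these coordinates the group law is definable in the disjoint union of $\mathcal R$ and $(Z',\cdot)$.
\end{proposition}

\begin{proof}
The image contains $Z$ and maps onto $G/Z$. If $q(z,y)=1$, then $y\in Z_N\times\pi$ by Lemma \ref{decomp}(3). For each element of $\pi$ there is exactly one way to cancel its image in $Z=Z_N\times Z'$. This proves the first two assertions.

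Write $p(c(l,l'))=c_Nc'$ with $c_N\in Z_N$ and $c'\in Z'$. The group law is
\[(z,m,l)(z',m',l')=\bigl(zz'c',\ m\cdot l(m')\cdot c_N,\ ll'\bigr).\]
It is definable by Fact \ref{cover} and Lemma \ref{decomp}.
\end{proof}

Given any Lie group structure on $Z'$, the kernel of $q$ is discrete. So the quotient of the source of $q$ by this kernel is a Lie group abstractly isomorphic to $G$. The sections $s_j$ give it an analytic atlas with definable charts onto the manifolds $Z'\times\f m_1\times W_j$.

If $N$ is closed, then $Z_N$ is a closed vector subgroup of $Z$, so $Z'$ can be chosen closed. With the induced structure on $Z'$, we then recover the original Lie group $G$.

\thmrank*

\begin{proof}
The last assertion is Proposition \ref{torsion}.

$(5)\Rightarrow(4)$. The group $Z'\cong Z/Z_N$ is the product of $\Gamma=Z/Z^0$ and the quotient of a real vector space by a finitely generated subgroup. By the classification of divisible groups, $Z'$ is abstractly $\R^a\times(S^1)^b\times\Gamma$. Give it this Lie structure. The resulting Lie group is connected, because $G$ is generated by divisible subgroups and $\Gamma$ is finitely generated. Its quotient by $\Gamma$ is definable in $\R_{\exp}$ by Proposition \ref{coordinates}.

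$(4)\Rightarrow(3)$ follows from Fact \ref{cover}, since the kernel of the cover is finitely generated. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from the properties of ranks recalled in the introduction.

$(1)\Rightarrow(5)$. The ring $\Z$ has infinite burden. So $N$ is torsion-free and $F/Z$ is connected, by Propositions \ref{torsion} and \ref{connected}. Suppose some $K_V$ had a countably infinite definable subset $Y$. Choose $c_1,\dots,c_n\in K_V$ linearly independent over $\Q(Y)$. Then $(y_j)\mapsto\sum c_jy_j$ embeds $Y^n$ in $K_V$. As $n$ is arbitrary, $K_V$ has infinite burden, a contradiction. Now apply Proposition \ref{weights} and Lemma \ref{split}.
\end{proof}

\thmomin*

\begin{proof}
For $(3)\Rightarrow(2)$, the group $\Gamma$ in the last proof is finite, so Proposition \ref{coordinates} gives a definition in $\R_{\exp}$. The implication $(2)\Rightarrow(1)$ is trivial.

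Assume (1). Then $G$ has finite dp-rank. Groups definable in $o$-minimal structures have the descending chain condition on definable subgroups \cite{Pi}. So the groups of $n!$-th powers of $Z$ stabilize. Since $Z/Z^0$ is finitely generated, it is finite.
\end{proof}

\section{The case of finite Morley rank}\label{s6}

We use general facts on groups of finite Morley rank from \cite{Po}, and three results about $o$-minimal structures.

\begin{fact}\label{ominfacts}\leavevmode
\begin{enumerate}
\item An infinite field definable in $\R_{\exp}$ is definably isomorphic to $\R$ or $\C$ \cite{OPP}.
\item If $X\subseteq\C^n$ is definable in $\R_{\exp}$ and not constructible, then $(\C,+,\cdot,X)$ defines $\R$ \cite{PS}.
\item A stable nonabelian simple group definable in $\R_{\exp}$ interprets an algebraically closed field, and is definably isomorphic, as a pure group, to a linear algebraic group over that field \cite{PPS}.
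\end{enumerate}
\end{fact}

\thmmorley*

\begin{proof}
Complex algebraic groups have finite Morley rank. Conversely, a group of finite Morley rank has finite dp-rank and the descending chain condition. As in the last proof, $G$ satisfies condition (3) of Theorem \ref{omin}. So we may assume that $G$ is definable in $\R_{\exp}$. It is still connected, as it has no proper subgroup of finite index. Thus $N$ is torsion-free, $F/Z$ is connected and we are in the triangular case.

\medskip

By stability and Fact \ref{ominfacts}, every infinite field interpretable in the pure group is $\R_{\exp}$-definably isomorphic to $\C$ and carries no additional structure. So it is strongly minimal and has no nontrivial definable automorphism. If two such fields are not orthogonal, then one is internal to the other, so they are definably isomorphic by Poizat's theorem on fields definable in algebraically closed fields.

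We identify each of these fields with $\C$, definably in $\R_{\exp}$, in such a way that definable isomorphisms become the identity. By orthogonality:
\begin{itemize}
\item[$(\dagger)$] every definable subset of a product of these fields is constructible.
\end{itemize}
The real algebras used below are computed from $\Ad$, which is definable in $\R_{\exp}$. So on their centers and residue fields our identifications are $\R$-linear.

Apply Lemma \ref{fields} to the factors of $\f n$, and Fact \ref{ominfacts}(3) to the simple quotients of $G$. This embeds $G/F$ definably in a product of general linear groups. By $(\dagger)$, $G/F$ is a complex algebraic group. Its radical is the image of $R$, which acts by scalars, so the radical is an algebraic torus $T_\C$.

The inverse Hausdorff formula expresses addition in a rational nilpotent Lie algebra by products of rational powers of group commutators. So the additive groups $\f n$ and $\bar{\f u}=\f u/\f z$ are interpretable on the sets $N$ and $F/Z$. The natural map $\iota:\f n\to\bar{\f u}$ is interpretable as well. So is the map
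\[G\times\bar{\f u}\to\f n,\qquad(g,x)\mapsto(\Ad g-1)x,\]
because all the commutators in the formula for it lie in $N$.

\begin{claim}
$\f r$ is the direct sum of $\f u$ and an abelian subalgebra acting semisimply on $\f g$.
\end{claim}

\begin{proof}
Let $\f t\subseteq\f r$ lift the Lie algebra of the compact torus $T$, as in Lemma \ref{decomp}. Let $D$ be the identity component of $R^+\cap C_G(C_G(\exp\f t))$. It is a definable abelian subgroup of $R$. Its image in $T_\C$ is algebraic and contains the maximal compact subgroup, so it is all of $T_\C$. We have $\f g=\f g^{\f t}\oplus W$, where $D$ acts trivially on the centralizer $\f g^{\f t}$, and $W=[\f t,\f g]$ is a definable subgroup of $\f n$.

Let $B$ be the commutative algebra spanned by the image $D_W$ of $D$ in $\End_\R(W)$. The average of $1-t$ over $T$ acts as the identity on $W$, so Lemma \ref{algebra} interprets $B$. Write $B=\C^k\oplus\f b$, where $\f b$ is the radical. By $(\dagger)$, the image of $D_W$ in $(B/\f b)^\times$ is an algebraic torus $T'$. We regard $T'$ as a subgroup of $\C^k\subseteq B$. It suffices to prove $T'\subseteq D_W$.

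Let $P=\{x\in\f b:\exp x\in D_W\}$, a definable real subspace. The homomorphism
\[h:D_W\exp\f b\to\f b/P,\qquad d\exp x\mapsto x+P,\]
is definable and has kernel $D_W$. Suppose $h$ is nontrivial on $T'$. Then there is a cocharacter $\mu(z)=(z^{n_1},\dots,z^{n_k})$ of $T'$ with $h(\mu(z))=(\log|z|)\,v$ and $v\neq0$. The same exponents, applied to the $k$ local factors of $B$, extend $\mu$ to a definable map on $B^\times$.

A composition series of the $B$-module $\f b$ has strongly minimal factors $(\C,+)$. So there are definable subspaces $Q'\subseteq Q$ of $\f b/P$ with $v\in Q\setminus Q'$ and $Q/Q'$ definably isomorphic to the additive group of a residue field. Consider the set of tuples
\[\bigl(h(\mu(b-1)),\dots,h(\mu(b-n))\bigr)\bmod Q',\]
where $b$ ranges over the elements of $B$ for which all the entries are defined and lie in $Q$. This is a definable subset of $\C^n$ of real dimension at most $\dim_\R B$.

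It contains $(\log(z-j)\,v)_{j\leq n}$ for all real $z>n$. The functions $\log(z-j)$ are algebraically independent, as their monodromy shows. So the set is Zariski dense, and by $(\dagger)$ it has real dimension $2n$. This is absurd for large $n$.
\end{proof}

The subalgebra in the claim acts through $\operatorname{Lie}(T_\C)$, so $G$ is spiral with $\omega=1$. We use Section \ref{s5} in the spiral case. Thus $\f m=\f u$ and $L\cong G/F$. The claim also gives $\f n=[\f g,\f u]$.

\begin{claim}
$\f m_1$ has the structure of a complex Lie algebra on which $L$ acts algebraically.
\end{claim}

\begin{proof}
Let $I\subseteq\Hom_\R(\bar{\f u},\f n)$ be the real span of the maps $\Ad g-1$. As in Lemma \ref{algebra}, they generate $I$ additively. Evaluation on a basis $x_1,\dots,x_d$ of $\bar{\f u}$ embeds $I$ in $\f n^d$.

By Zilber's indecomposability theorem, the group generated by a definable set has a definable subgroup, consisting of sums of bounded length, modulo which the set is finite. Since $I$ is divisible, it equals this subgroup. So the evaluation map $I\times\bar{\f u}\to\f n$ is interpretable.

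Lemma \ref{adjoint} now interprets the real algebra of those $\psi\in\End_\R(\bar{\f u})$ with $I\psi\subseteq I$. Let $E$ be the subalgebra of those $\psi$ for which some additive map $\psi'$ on $\f n$ satisfies
\[\psi'a=a\psi\quad(a\in I),\qquad\iota\psi'=\psi\iota.\]
Since $\f n=Ix_1+\dots+Ix_d$, the map $\psi'$ is unique, $\R$-linear and uniformly definable. So $E$ is interpretable. All residue fields of its center are $\C$. Hence the center contains an element $J$ with $J^2=-1$ that reduces to $i$ in each of them.

The element $J$ makes $\f n$ and $\bar{\f u}$ complex vector spaces, and makes $\iota$ and the elements of $I$ complex linear. The projection $\f m_1\to\bar{\f u}$ is onto and its kernel lies in $\f n$. Lifting a complex complement of $\iota(\f n)$, we extend $J$ from $\f n$ to $\f m_1$ so that the projection is complex linear. Then $\Ad(G)$ acts complex linearly on $\f m_1$, which is therefore a complex Lie algebra.

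Filter $\f n$ by definable subspaces stable under $G$ and the center of $E$, so that on each factor $F$ acts trivially and the center acts through one residue field. By $(\dagger)$, $G/F$ acts algebraically on these factors. It acts trivially on $\f m_1/\f n$. Since $L$ acts semisimply on $\f m_1$, its action is algebraic.
\end{proof}

Finally, write $\wt L=\C^r\times\wt S$, where $\wt S$ has finite center. Choose a subgroup $\pi_0\subseteq\pi\cap\C^r$ of finite index in $\pi$ with $p(\pi_0)\subseteq Z^0$. Then $G_1=M_1\rtimes(\wt L/\pi_0)$ is a complex linear algebraic group.

Extend $p|_{\pi_0}$ to an abstract homomorphism $\epsilon$ from $\C^r$ to the divisible group $Z^0$, and regard it as a homomorphism on $M_1\rtimes\wt L$. The map $(z,y)\mapsto z\,p(y)\,\epsilon(y)^{-1}$ induces a homomorphism $Z'\times G_1\to G$. As in Proposition \ref{coordinates}, it is onto and its kernel embeds in the finite group $\pi/\pi_0$. The group $Z'$ is abstractly $\C^a\times(\C^\times)^b$ times a finite group. So $G$ is the quotient of a complex linear algebraic group by a finite central subgroup.
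\end{proof}

\section{Beyond $o$-minimality}\label{s7}

An expansion of the real field is \emph{d-minimal} if, in every model of its theory, each definable subset of the line has interior or is a finite union of discrete sets. Such a structure does not define $\Q$, and so does not define $\Z$.

\begin{fact}\label{tame}\leavevmode
\begin{enumerate}
\item For $\lambda>1$, $(\R_{an},\lambda^\Z)$ is d-minimal \cite{Mi1} and has NIP \cite{GH}.
\item There is an infinite closed discrete set $E\subseteq\R$ such that the expansion of $\R_{\exp}$ by all subsets of all $E^n$ is d-minimal \cite{FM}.
\item In an expansion of the real field that does not define $\Z$, topological and Assouad dimension agree on images of closed definable sets under continuous definable maps \cite{HM}.
\end{enumerate}
\end{fact}

By (3), such an image has the same dimension as its closure. This extends to finite unions of images of locally closed definable sets, since those are projections of closed definable sets.

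\begin{lemma}\label{fg}
Let $\Gamma\neq0$ be a finitely generated subgroup of $\R^d$. An expansion of the real field defines $\Z$ if it defines $\Gamma$. If $\Gamma$ is not discrete, it is enough that it define the intersection of $\Gamma$ with a ball around $0$.
\end{lemma}

\begin{proof}
In the first case let $O=\{c\in\R:c\Gamma\subseteq\Gamma\}$ and $W=\Q\Gamma$. In the second, let $O$ be the set of $c$ such that $cx\in\Gamma$ for all sufficiently small $x\in\Gamma$, and let $W$ be the $\Q$-span of the intersection of $\Gamma$ with a small ball. This span is nonzero, and it is independent of the ball once the ball is small enough.

In both cases $O$ is a definable subring of $\R$ that preserves the finite-dimensional $\Q$-space $W$. Its fraction field is a number field, so $\Z$ is definable by \cite{Ro}.
\end{proof}

\thmdich*

\begin{proof}
We may assume $G\neq1$. The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ are clear.

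\medskip

Assume (5), and use Proposition \ref{coordinates} with $Z'$ closed. Then $Z'$ is Lie isomorphic to $\R^a\times(S^1)^b\times\Gamma$, with $\Gamma$ finitely generated and discrete. We can define $\Gamma$ on a discrete set, using $\lambda^\Z$ in the spiral case and $E$ in the triangular case. This gives (2).

For (3), a relatively compact subanalytic subset of $G^n$ is a finite union of such sets, each relatively compact in a product of our analytic charts. Each of these meets only finitely many components of the product, so it is definable in $\R_{an}$ with parameters from $\Gamma$. Hence $G_{an}$ is interpretable in the disjoint union of $(\Z,+)$ with $\R_{an,\exp}$ or with $(\R_{an},\lambda^\Z)$. These unions have NIP.

\medskip

Now assume (1) or (4). Under (4), a small cube in exponential coordinates interprets $\R_{an}$, and $\exp$ is definable near $0$. So in both cases we work in a structure containing $G$, the real field and a $C^1$ chart at the identity, in which $\Z$ is not definable. Differentiating conjugation shows that $\Ad$ is definable. Hence so is $\chi$, now with values in the standard fields.

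\emph{$N$ is torsion-free.} Otherwise take $\beta$, $X$, $a_0$ from the proof of Proposition \ref{torsion}. The linear embedding $a\mapsto\beta(a,\cdot)$ is computed from the maps $\Ad x-1$ on fixed subquotients of $\f g$, so it is definable. Then $\{t\in\R:ta_0\in X\}$ is definable, nonzero and finitely generated. This contradicts Lemma \ref{fg}.

\emph{$F/Z$ is connected.} Otherwise take $x\in\Ad(F)\setminus\Ad(F^0)$. The definable group $\{t:\exp(t\log x)\in\Ad(F)\}$ contains $1$. It embeds in the group of components of $F/Z$, since $\Ad(F^0)$ is a connected unipotent group. This again contradicts Lemma \ref{fg}.

\emph{$N$ is closed.} Under (1), $N$ is the image of $(G\times R^+)^k$ under a continuous definable map, by Lemma \ref{defsub}. Applying Fact \ref{tame}(3) in charts, we see that $N$ has the same dimension as its closure. So it is closed.

Under (4), note that $NZ$ is closed, because $\Ad(N)$ is connected and unipotent. The map $N\times Z\to NZ$ is therefore open, and $N$ is closed if $Z_N$ is. If $Z_N$ were not closed, $\{x\in\f c:\exp x\in N\}$ would be a finitely generated nondiscrete group that is definable near $0$. Lemma \ref{fg} excludes this.

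\medskip

Next we observe:
\begin{itemize}
\item[$(\ddagger)$] a finitely generated subgroup of $\R_{>0}$ or $S^1$ is discrete if it is the image, under a continuous definable map, of a closed definable subset of $G$ or of $\R_{>0}^2$.
\end{itemize}
Under (1) this follows from Fact \ref{tame}(3). Under (4) it follows from Lemma \ref{fg}, using the restricted exponential and sine.

Break the target of $\chi$ into blocks $\R_{>0}$ and $S^1$. Choose $\Sigma$ as in Proposition \ref{weights}, taking first as many real blocks as possible. A real $\psi_j$ with $j\notin\Sigma$ is then a product of real powers of the real $\psi_l$ with $l\in\Sigma$. For a circle block $j\notin\Sigma$, the group $\psi_j(\ker\psi_\Sigma)$ is proper. So it is a quotient of the group of components of $\ker\psi_\Sigma$, and by $(\ddagger)$ it is finite.

We therefore have relations \eqref{rel}. Each nontrivial $\theta_{jl}$ is an integer power on $S^1$, a real power $x^a$ on $\R_{>0}$, or a map $x^{i\omega}$ from $\R_{>0}$ to $S^1$. If the last kind does not occur, then $\chi$ is split, and Lemma \ref{split} gives (5).

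Otherwise fix one such $\omega$, which we may take positive. The kernel $\lambda^\Z$ of $x^{i\omega}$ is definable. By $(\ddagger)$, its product with any other definable infinite discrete subgroup of $\R_{>0}$ is discrete. So every exponent $a$ is rational, and every other $\omega'$ lies in $\omega\Q$. Consequently the Lie algebra of $\chi(G)$ has a basis with entries in $\Q+i\omega\Q$. Moreover $\log$ is not definable, since $\log\lambda^\Z=\Z\log\lambda$.

It remains to lift this basis to commuting semisimple elements. The group $\Ad(R)$ is definable, being the product of $\Ad(F)$ and the set of $n$-th powers in $\Ad(R^+)$, where $n$ is the order of the center of $\Ad(S)$. Write the real Zariski closure of $\Ad(R)$ as $U\rtimes T_0$, with $U$ unipotent and $T_0$ an algebraic torus. It is commutative modulo the algebraic subgroup $\Ad(F)\subseteq U$. So we get a definable continuous homomorphism
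\[\eta:\Ad(R)\to U/\Ad(F)\]
to a vector group, whose kernel is $\Ad(R)\cap\Ad(F)T_0$.

The group $\Ad(F)$ has finite index in the kernel of $\psi_\Sigma$ on $\Ad(R)$. Hence $\eta$ factors definably through $\psi_\Sigma$. It is trivial on the circle blocks by compactness, and on the real blocks because $\log$ is not definable. Thus
\[\ad\f r=\ad\f u\oplus\bigl(\ad\f r\cap\operatorname{Lie}(T_0)\bigr).\]
The second summand maps isomorphically onto the Lie algebra of $\chi(G)$. So it has a basis of commuting semisimple elements with eigenvalues in $\Q+i\omega\Q$. Their lifts to $\f r$ commute, since they act semisimply and have central brackets. Therefore $G$ is spiral.
\end{proof}

\subsection{Further remarks}

We have not determined which connected Lie groups have NIP as pure groups. The conditions of Theorem \ref{dich} are sufficient, and so are those of Theorem \ref{rank}. They are not necessary: the product of two groups $\C\rtimes\R$ with actions $e^{(1+i)t}$ and $e^{(1+i\sqrt2)t}$ has NIP but satisfies neither.

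By Propositions \ref{torsion} and \ref{connected}, the only undecided groups are those for which $N$ is torsion-free, $F/Z$ is connected and $\chi$ is not split. They include the Mautner groups, and the groups $\C^2\rtimes\C$ with action $(e^t,e^{\alpha t})$. These lead to fields with raising to powers \cite{Zi,Zh}, and we expect a full answer to depend on conjectures of Schanuel type. None of the results above uses such a conjecture.

\appendix

\section{Countable sets from oscillation}

Both lemmas use Sard's theorem in the following form: for a smooth map between second countable surfaces, almost every fiber is countable.

\begin{lemma}\label{curve}
Let $Y\leq\C^\times$ be a countable union of cosets of $\exp(\R w)$, where $w\neq0$. Then $(\C,+,\cdot,Y)$ defines $\R$ or a countably infinite subset of $\C$.
\end{lemma}

\begin{proof}
If $Y=S^1$, or if $Y$ contains $\R_{>0}$ with finite index, then $\R$ is definable. Assume neither holds. Applying Sard's theorem to $(y,y')\mapsto(y-1)/y'$ on $Y\times Y$, we find $c\neq0$ such that $Y\cap(1+cY)$ is countable. We show that it is infinite.

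Let $\ell:\C\to\R$ be real linear with kernel $\R w$, and put $\Lambda=\ell(\exp^{-1}Y)$. Then $\Lambda\neq0$, because $Y\neq S^1$. Also $y-1\in cY$ if and only if $\ell(\log(y-1))\in\ell(\log c)+\Lambda$.

If $w\notin\R$, the continuous function $\ell(\log(e^{tw}-1))=\ell(1)\log t+O(1)$ is unbounded as $t\to0^+$. So it meets this coset infinitely often. If $w\in\R$, then $\Lambda$ is dense. As $y$ runs through a nonreal ray in $Y$, the argument of $y-1$ runs through an interval, and we conclude in the same way.
\end{proof}

\begin{lemma}\label{twist}
Let $K,K'$ be two copies of the field $\C$. Let $\theta:K^\times\to K'^\times$ be a continuous surjective homomorphism with finite kernel such that $\theta(\R_{>0})\not\subseteq\R_{>0}$. Then $(K,K',\theta)$ defines a countably infinite subset of $K$.
\end{lemma}

\begin{proof}
Factor $\theta$ through a power map, and compose with inversion if necessary. We may then assume
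\[\theta(re^{i\varphi})=r^{\alpha+ic}e^{\pm i\varphi},\qquad\alpha>0,\ c\neq0.\]
Put $\theta(0)=0$. The map $f(z)=\theta(1+z)-1$ is a definable bijection $K\to K'$ with $f(0)=0$. Its differential at $0$ is the invertible map $Lz=az+b\bar z$, where $2a=\alpha+ic\pm1$ and $2b=\alpha+ic\mp1$. Both $a$ and $b$ are nonzero. Hence
\[u_0(z)=\frac{Lz}{L(iz)}=\frac{a+b\,\bar z/z}{i\,(a-b\,\bar z/z)}\]
depends only on the argument of $z$, and is a nonconstant M\"obius function of $\bar z/z$. So $P(\varphi)=u_0(e^{i\varphi})$ and $Q(\varphi)=u_0(L^{-1}e^{i\varphi})$ have nonzero derivatives. Choose $d\in\C$ such that $P'(0)$ and $dQ'(0)$ are linearly independent over $\R$.

Define
\[u(z)=\frac{f(z)}{f(iz)},\qquad\Phi(z)=u(z)+d\,u\bigl(f^{-1}(\theta(z))\bigr).\]
The map $\Phi:K^\times\to K'$ is definable, and it is smooth outside a finite set. As $k\to\infty$,
\[\Phi\bigl(e^{s-2\pi k/|c|+i\varphi}\bigr)\longrightarrow P(\varphi)+d\,Q(cs\pm\varphi),\]
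uniformly for $(s,\varphi)$ near $(0,0)$. The limit is a local diffeomorphism at $(0,0)$. By a degree argument, there is a nonempty open set of values that are taken by the left side for all large $k$. The fibers of $\Phi$ over this set are infinite, and by Sard's theorem one of them is countable.
\end{proof}

\end{document}
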